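\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\Dn}{\Delta_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Two-sided error bounds for occupation time functionals\\ of stationary Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
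\maketitle

\begin{abstract}
We determine the exact order of the error made when an integral functional of a stationary Markov process is replaced by a quadrature rule on an equidistant grid. For every integrand, every sample size and every $1\le p<\infty$, the $L^p$-error of the trapezoidal rule is comparable to the step size times the $L^p$-norm of the square root of the realized quadratic variation. No other weights do better, and the Riemann sum differs by an explicit boundary term. The only hypothesis is analyticity of the semigroup, which is also necessary. It replaces normality of the generator, which turns out to be neither necessary nor sufficient for the bound of Altmeyer and Chorowski. We also prove a self-normalized Gaussian tail bound.
\end{abstract}

\section{Introduction}

When a continuous-time process is recorded only at discrete times, functionals of its whole path have to be estimated. A basic example is the occupation time functional
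\[
\Gamma_T(f)=\int_0^T f(X_r)\,dr,
\]
where $X$ is a Markov process on a Polish space $\mathcal S$ and $f:\mathcal S\to\R$ is measurable. Such integrals occur in the pricing of path-dependent options, in statistics for diffusions and in the analysis of Euler schemes. The integrand is often irregular, the main case being the indicator of a set.

Suppose that $X$ is observed at the times $k\Dn$, $0\le k\le n$, where $\Dn=T/n$. The standard estimators are the Riemann sum and the trapezoidal rule,
\begin{equation}\label{eq:est}
\hat\Gamma_{T,n}(f)=\Dn\sum_{k=0}^{n-1}f(X_{k\Dn}),\qquad
\hat\Theta_{T,n}(f)=\hat\Gamma_{T,n}(f)+\frac{\Dn}2\big(f(X_T)-f(X_0)\big).
\end{equation}
We want to know how their errors depend on $f$, $X$, $T$ and $n$.

For scalar diffusions, \citet{NO} and \citet{KMN} found the rates $n^{-3/4}$ for indicators and, up to a logarithm at $\alpha=1$, $n^{-(1+\alpha)/2}$ for $\alpha$-H\"older functions. Under heat kernel bounds, \citet{GKK} bounded the $L^p$-error by a multiple of $\|f\|_\infty(T\Dn\log n)^{1/2}$. The closest work to ours is \citet{AC}. Their Theorem 2.2 states, for stationary processes with a normal generator $L$ and for $0\le s\le1$, that
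\begin{equation}\label{eq:AC}
\|\Gamma_T(f)-\hat\Gamma_{T,n}(f)\|_{L^2(\P)}\le C\,\big\||L|^{s/2}f\big\|_{L^2(\mu)}\sqrt T\,\Dn^{(1+s)/2},
\end{equation}
where $\mu$ is the invariant law. \citet{A21} extended $L^2$-bounds to many non-stationary and non-Markovian processes in $\R^d$, and \citet{A23} proved central limit theorems. Stochastic sewing gives $L^p$-upper bounds for non-degenerate equations with Gaussian noise (\citealp{BDG,DGL}). Lower bounds have been obtained for Brownian motion and symmetric stable processes (\citealp{NO,A21,A23,ALG}). They hold for all estimators, but they are asymptotic and concern particular integrands or smoothness classes. \citet{A21} raises the problem of upper and lower $L^p$-bounds for $p>2$ and processes other than Brownian motion.

This paper has two aims. The first is to replace \eqref{eq:AC} by an equivalence that holds for each single integrand. In terms of the statistic
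\[
S_n(f)=\Big(\sum_{k=1}^n\big|f(X_{k\Dn})-f(X_{(k-1)\Dn})\big|^2\Big)^{1/2},
\]
our result for reversible processes reads
\[
\|\Gamma_T(f)-\hat\Gamma_{T,n}(f)\|_{L^p(\P)}\asymp\Dn\|S_n(f)\|_{L^p(\P)},\qquad1\le p<\infty,
\]
with constants depending on $p$ alone. The lower bound holds for every quadrature rule on the grid, which answers the question of \citet{A21} for such rules in the stationary setting. The second aim is to identify the processes for which bounds of this kind hold. The right hypothesis is analyticity of the semigroup. Normality is not needed, and it is not enough: \eqref{eq:AC} is false for some normal generators (Example \ref{ex:rot}).

Section \ref{sec:main} contains the results. Section \ref{sec:ex} applies them to jump processes and diffusions and shows by counterexamples where they stop. The proofs are in Section \ref{sec:proofs}, and the appendix lists the classical facts that we use.

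\section{A general two-sided bound}\label{sec:main}

We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $\|\cdot\|_\mu$, $\langle\cdot,\cdot\rangle_\mu$ for the norm and inner product of $L^2(\mu)$. Integrands are real, while operators act on the complex spaces. The following is assumed throughout.

\begin{assumption}
$X$ is a jointly measurable, time-homogeneous, stationary Markov process with invariant probability measure $\mu$. Its semigroup $(P_r)_{r\ge0}$ is strongly continuous on $L^2(\mu)$, with generator $L$.
\end{assumption}

For $u\in L^2(\mu)$ put
\[
\nu_t(u)=\|u(X_t)-u(X_0)\|_2=\big(2\operatorname{Re}\langle(I-P_t)u,u\rangle_\mu\big)^{1/2}.
\]
Let $\kappa(\Delta)$ be the least $\kappa\in[1,\infty]$ such that
\begin{equation}\label{eq:kappa}
\nu_r(u)\le\kappa\,\nu_t(u)\qquad\text{for all }u\in L^2(\mu),\ 0\le r\le t\le\Delta .
\end{equation}
Finiteness of $\kappa(\Delta)$ means that an observable which hardly changes over one step cannot change much within the step. If $X$ is reversible, then $\kappa(\Delta)=1$ for all $\Delta$ by the spectral theorem. Our main result is the following.

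\begin{thm}\label{thm:main}
Let $1\le p<\infty$ and $\kappa(\Dn)\le\kappa<\infty$. There is a constant $C$, depending only on $p$ and $\kappa$, such that the following holds for every $f\in L^p(\mu)$.
\begin{enumerate}
\item[(i)] The trapezoidal rule satisfies
\[
\|\Gamma_T(f)-\hat\Theta_{T,n}(f)\|_p\le C\Dn\|S_n(f)\|_p .
\]
\item[(ii)] For all real weights $w_0,\dots,w_n$ with sum $T$,
\[
\Big\|\Gamma_T(f)-\sum_{k=0}^nw_kf(X_{k\Dn})\Big\|_p\ge C^{-1}\Dn\|S_n(f)\|_p .
\]
\item[(iii)] The error $\|\Gamma_T(f)-\hat\Gamma_{T,n}(f)\|_p$ of the Riemann sum lies between $C^{-1}$ and $C$ times
\[
\Dn\big(\|S_n(f)\|_p+\|f(X_T)-f(X_0)\|_p\big).
\]
\end{enumerate}
\end{thm}

Thus the trapezoidal rule is optimal up to a constant for each integrand separately, even against weights that depend on $f$ and on the law of $X$. No mixing or ergodicity is assumed. For $p=2$ we have $\Dn\|S_n(f)\|_2=\sqrt{T\Dn}\,\nu_{\Dn}(f)$, and for $p\ge2$ Minkowski's inequality gives $\Dn\|S_n(f)\|_p\le\sqrt{T\Dn}\,\|f(X_{\Dn})-f(X_0)\|_p$. We make no attempt to optimize $C$, except in the following case.

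\begin{cor}\label{cor:rev}
Let $X$ be reversible and $1\le p<\infty$. With $C_p$ depending only on $p$, for all $T$, $n$ and $f\in L^p(\mu)$,
\[
C_p^{-1}\Dn\|S_n(f)\|_p\le\|\Gamma_T(f)-\hat\Gamma_{T,n}(f)\|_p\le C_p\Dn\|S_n(f)\|_p .
\]
For $p=2$ the best lower and upper constants are $1/\sqrt{12}$ and $1/\sqrt2$.
\end{cor}

We turn to the hypothesis. The semigroup is \emph{analytic} if $\sup_{0<t\le t_0}t\|LP_t\|<\infty$ for some $t_0>0$, in the operator norm of $L^2(\mu)$. It is \emph{bounded analytic} if this holds with $t_0=\infty$. For an arbitrary generator let $|L|=(L^*L)^{1/2}$, and put $\|f\|_{\D^s}=\||L|^{s/2}f\|_\mu$ for $f\in\D^s=\dom(|L|^{s/2})$.

\begin{thm}\label{thm:iff}
\begin{enumerate}
\item[(i)] The semigroup is analytic if and only if $\kappa(\Delta)<\infty$ for some $\Delta>0$. It is bounded analytic if and only if $\sup_\Delta\kappa(\Delta)<\infty$.
\item[(ii)] Fix $1\le p<\infty$ and $\Delta>0$. The bound in Theorem \ref{thm:main}(i) holds with one constant for all $f$, $n$ and $\Dn\le\Delta$ if and only if $\kappa(\Delta)<\infty$.
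\item[(iii)] Fix $0\le s<1$. The bound \eqref{eq:AC} holds with one constant for all $f\in\D^s$, $T$ and $n$ if and only if the semigroup is bounded analytic. For $s=1$ it holds if and only if, in addition, $\langle-Lf,f\rangle_\mu\le C'\|f\|_{\D^1}^2$ for some $C'$ and all real $f\in\dom(L)$.
\end{enumerate}
\end{thm}

For normal $L$ the last condition is automatic. In that case \eqref{eq:AC} holds precisely when the spectrum of $L$ lies in a sector $\{z:|\operatorname{Im}z|\le-K\operatorname{Re}z\}$. Part (i) is in the spirit of the theorem of \citet{Kato} on analyticity and the behaviour of a semigroup near $t=0$; see also \citet{Fackler}.

Under the same hypothesis the error has Gaussian tails after self-normalization. Let $\pi(r)$ be a grid point nearest to $r$, and put
\[
R=\Gamma_T(f)-\hat\Theta_{T,n}(f)=\int_0^T\big(f(X_r)-f(X_{\pi(r)})\big)dr,\qquad
V=\Dn\int_0^T\big(f(X_r)-f(X_{\pi(r)})\big)^2dr .
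\]

\begin{thm}\label{thm:exp}
Let $\kappa(\Dn)\le\kappa<\infty$ and $f\in L^2(\mu)$. Then
\[
\E\exp\big(\theta R-26\kappa^2\theta^2V\big)\le1,\qquad\theta\in\R .
\]
Hence $\P(|R|\ge x,\ V\le v)\le2\exp(-x^2/(104\kappa^2v))$ for all $x,v>0$.
\end{thm}

For bounded $f$ we have $V\le4T\Dn\|f\|_\infty^2$, so this is a Hoeffding inequality that needs no spectral gap. It also allows us to leave stationarity.

\begin{cor}\label{cor:start}
Let $\kappa(\Dn)\le\kappa<\infty$, and let $\P_\eta$ be the law of the process with the same transition function and initial distribution $\eta$. Suppose that under $\P_\eta$ the law of $X_t$ has a $\mu$-density $\rho_t$ with $\|\rho_t\|_\mu\le(eT/t)^a$ for $0<t\le T$ and some $a\ge0$. Then, with a universal constant $C$, for bounded $f$ and $1\le p<\infty$,
\[
\|\Gamma_T(f)-\hat\Gamma_{T,n}(f)\|_{L^p(\P_\eta)}\le C\kappa\|f\|_\infty\sqrt{(p+a)T\Dn}.
\]
\end{cor}

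This covers deterministic starting points when the transition densities grow at most polynomially as $t\to0$. For these processes it removes the factor $\sqrt{\log n}$ from the bounds of \citet{GKK} and \citet{A21}.

\section{Examples}\label{sec:ex}

We first treat jump processes and diffusions, and then show that three natural extensions of our results are false.

\subsection{Markov jump processes}

Let $X_r=Y_{N_r}$, where $Y$ is any stationary Markov chain and $N$ is an independent Poisson process of rate $\lambda$. Put $\gamma(u)=\E|u(Y_1)-u(Y_0)|^2$. Since $\E|u(Y_j)-u(Y_0)|^2\le j^2\gamma(u)$,
\[
\lambda te^{-\lambda t}\gamma(u)\le\nu_t(u)^2\le\lambda t(1+\lambda t)\gamma(u).
\]
Hence $\kappa(\Delta)^2\le(1+\lambda\Delta)e^{\lambda\Delta}$. For $\lambda\Dn\le1$ the $L^2$-error of the trapezoidal rule is therefore comparable to $\sqrt{\lambda T\gamma(f)}\,\Dn$, with universal constants and without reversibility.

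The boundary term in Theorem \ref{thm:main}(iii) cannot be dropped here. Let $Y$ move by $+1$ on $\mathbb Z/2n\mathbb Z$, and take $\lambda=\Dn=1$ and $f(x)=\cos(\pi x/n)$. Then $\|S_n(f)\|_2$ is of order $n^{-1/2}$, while $\|f(X_T)-f(X_0)\|_2$ is of order one.

\subsection{Diffusions}

Suppose that $\mathcal E(u,v)=\langle-Lu,v\rangle_\mu$ satisfies the sector condition $\mathcal E(u,v)^2\le K^2\mathcal E(u,u)\mathcal E(v,v)$ for real $u,v\in\dom(L)$. An example is $L=\operatorname{div}(A\nabla)$ on a torus, with $A$ bounded, measurable, uniformly elliptic and possibly non-symmetric. Such operators are in general not normal. The numerical range of $L$ lies in a sector, so the semigroup is bounded analytic. For $f\in\dom(L)$,
\[
\tfrac12\nu_t(f)^2=\int_0^t\mathcal E(P_rf,f)\,dr,\qquad
\int_0^t\mathcal E(P_rf,P_rf)\,dr=\tfrac12\big(\|f\|_\mu^2-\|P_tf\|_\mu^2\big)\le\tfrac12\nu_t(f)^2 .
\]
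The Cauchy--Schwarz inequality gives $\nu_t(f)^2\le2K^2t\,\mathcal E(f,f)$. By Theorem \ref{thm:main} the Riemann sum has $L^2$-error at most $C\mathcal E(f,f)^{1/2}\sqrt T\Dn$, and this extends to the form domain by density.

For $f=\I_A$, the statistic $S_n(f)^2$ counts the observed passages between $A$ and its complement. In the reversible case Corollary \ref{cor:rev} gives
\[
\frac16\le\frac{\|\Gamma_T(\I_A)-\hat\Gamma_{T,n}(\I_A)\|_2^2}{T\Dn\,\P(X_0\in A,\ X_{\Dn}\notin A)}\le1
\]
whenever the denominator is positive. For the standard Ornstein--Uhlenbeck process in $\R^d$, half-spaces minimize this probability among sets of given measure (\citealp{Borell}). For a half-space it is of order $\sqrt{\Dn}$ when $\Dn\le1$. So no Borel set with $0<\mu(A)<1$, in any dimension, has a better rate than $\sqrt T\Dn^{3/4}$.

\subsection{Counterexamples}

\begin{example}[Normality is not sufficient]\label{ex:rot}
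Let $X_r=X_0+r$ on $\R/\mathbb Z$, with $X_0$ uniform. Then $L=d/dx$ is skew-adjoint, hence normal. Fix $0\le s\le1$ and $s/2<\alpha<(1+s)/2$, and put $f(x)=\sum_{j\ge0}2^{-\alpha j}\cos(2\pi2^jx)$. Then $f\in\D^s$. For $T=1$ and $n=2^i$ we have $\Gamma_1(f)=0$ and
\[
\hat\Gamma_{1,n}(f)=\sum_{j\ge i}2^{-\alpha j}\cos(2\pi2^jX_0).
\]
The $L^2$-error is at least $n^{-\alpha}/\sqrt2$, which contradicts \eqref{eq:AC}. The proof in the arXiv version of \citet{AC} treats $z^{-1}-(e^z-1)^{-1}$ as bounded on $\{\operatorname{Re}z\le0\}$, but this function has poles at $2\pi ik$, $k\ne0$. The self-adjoint case is not affected.
\end{example}

\begin{example}[The range $p\ge1$ cannot be enlarged]
Let $X$ be stationary Brownian motion on $\R/\mathbb Z$, let $f_\eps=\eps^{-1}\I_{[0,\eps]}$ and $0<p<1$, and fix $T$ and $n$. As $\eps\to0$, we have $\E S_n(f_\eps)^p=O(\eps^{1-p})$, and $\hat\Theta_{T,n}(f_\eps)\to0$ in probability. But $\Gamma_T(f_\eps)$ converges to the local time at $0$, which is not almost surely zero. By Fatou's lemma, Theorem \ref{thm:main}(i) fails.
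\end{example}

\begin{example}[There is no lower bound for arbitrary estimators]
Let $Y$ be a stationary symmetric two-state chain on $\{1,2\}$. Given $Y$, let $Z^1,Z^2,\dots$ be independent processes on $\{-1,1\}$ that start uniformly and change sign at rate $Y_r$. Then $X=(Y,Z^1,Z^2,\dots)$ is a reversible Markov process on a compact metric space. Let $f$ be the first coordinate. By the law of large numbers, $J^{-1}\sum_{j\le J}Z^j_0Z^j_T\to\exp(-2\Gamma_T(f))$ almost surely. So $\Gamma_T(f)$ is a function of $(X_0,X_T)$, although $\|S_n(f)\|_p>0$. In this generality, Theorem \ref{thm:main}(ii) does not extend from quadrature rules to all estimators.
\end{example}

\section{Proofs}\label{sec:proofs}

Let $(\F_t)$ be the natural filtration of $X$. Except in Lemma \ref{lem:fact} and Sections \ref{ss:iff} and \ref{ss:start}, we rescale time so that $\Dn=1$ and $T=n$, and we assume $\kappa(1)\le\kappa$. The notation $\lesssim$ hides constants that depend only on $p$ and $\kappa$. For a random vector $Y$, the symbol $\|Y\|_p$ denotes the $L^p(\P)$-norm of its Euclidean length. The labels (A1)--(A5) refer to the appendix.

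For $0\le h\le1/2$ and $0\le k<n$ put
\[
a_k=f(X_{k+h})-f(X_k),\qquad b_k=f(X_{k+1})-f(X_{k+1-h}),\qquad Z_h=\sum_k(a_k-b_k),
\]
and $Q_h=\sum_k(a_k^2+b_k^2)$. The vectors $a$ and $b$ have the same law, and
\begin{equation}\label{eq:RV}
R=\int_0^{1/2}Z_h\,dh,\qquad V=\int_0^{1/2}Q_h\,dh .
\end{equation}

\subsection{Proof of Theorem \ref{thm:exp}}

We bound the numerical radius of a Feynman--Kac operator. This device has been used for Markov chains with a spectral gap by \citet{FJS} and \citet{HL}. Here \eqref{eq:kappa} takes the place of the gap.

\begin{lem}\label{lem:exp}
For every measurable $f$ and $c=51\kappa^2$, we have $\E\exp(Z_h-cQ_h)\le1$.
\end{lem}

\begin{proof}
Let $G=a_0-b_0-c(a_0^2+b_0^2)$, which is bounded above. Define a bounded positive operator on $L^2(\mu)$ by $Ku(X_0)=\E[e^Gu(X_1)\mid X_0]$. By the Markov property, $\E\exp(Z_h-cQ_h)=\langle K^n1,1\rangle_\mu$. In view of (A3) and positivity, it suffices to show $\langle Ku,u\rangle_\mu\le\|u\|_\mu^2$ for $u\ge0$. With $U=\sqrt{u(X_0)u(X_1)}$ and $\delta=\nu_1(u)$, this reads
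\begin{equation}\label{eq:goal}
\E[U^2e^G]\le\E[U^2]+\delta^2/2 .
\end{equation}

Put $\phi(x)=\sinh(2x)e^{-2cx^2}$ and $\psi(x)=1-\cosh(2x)e^{-2cx^2}$. The inequality between geometric and arithmetic means gives
\begin{equation}\label{eq:amgm}
e^G\le1+\tfrac12\big(\phi(a_0)-\phi(b_0)\big)-\tfrac12\big(\psi(a_0)+\psi(b_0)\big).
\end{equation}
From $\cosh(2x)\le e^{2x^2}$ and $|\sinh(2x)|\le2|x|e^{2x^2}$ we get
\[
1\ge\psi(x)\ge2(c-1)x^2e^{-2(c-1)x^2},\qquad\phi(x)^2\le\frac2{c-1}\psi(x)\le\frac{\psi(x)}{25\kappa^2}.
\]
Let $A=\|U\psi(a_0)^{1/2}\|_2$, $B=\|U\psi(b_0)^{1/2}\|_2$, $y=u(X_0)$ and $z=u(X_{1-h})$. Since $U$ lies between $u(X_0)$ and $u(X_1)$, we have $\|U-y\|_2\le\delta$ and, by \eqref{eq:kappa}, $\|U-z\|_2\le2\kappa\delta$. The pairs $(y,a_0)$ and $(z,b_0)$ have the same law. Therefore
\[
\E[y^2\phi(a_0)]=\E[z^2\phi(b_0)],\qquad\|z\psi(b_0)^{1/2}\|_2=\|y\psi(a_0)^{1/2}\|_2\le A+\delta .
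\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\E\big[U^2(\phi(a_0)-\phi(b_0))\big]&=\E[(U^2-y^2)\phi(a_0)]-\E[(U^2-z^2)\phi(b_0)]\\
&\le\frac1{5\kappa}\big(\delta(2A+\delta)+2\kappa\delta(A+B+\delta)\big)\\
&\le\frac\delta5(4A+2B+3\delta)\le A^2+B^2+\delta^2 .
\end{align*}
Together with \eqref{eq:amgm} this proves \eqref{eq:goal}.
\end{proof}

Apply the lemma to $\theta f/2$, and use \eqref{eq:RV} and Jensen's inequality for the probability measure $2\,dh$ on $[0,1/2]$. This gives $\E\exp(\theta R-c\theta^2V/2)\le1$. The tail bound follows from Markov's inequality with $\theta=\pm x/(52\kappa^2v)$. \qed

\medskip
We record a consequence of such exponential inequalities, obtained by the method of mixtures (cf.\ \citealp{PKL}). If $B\ge0$, $\E B<\infty$ and $Z=0$ on $\{B=0\}$, then
\begin{equation}\label{eq:mix}
\E e^{\theta Z-\theta^2B^2}\le1\ \text{ for all }\theta\in\R\qquad\Longrightarrow\qquad\E|Z|\le2\E B .
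\end{equation}
Indeed, averaging over $\pm\theta$ gives $\frac12\theta^2\E[Z^2e^{-\theta^2B^2}]\le\E[1-e^{-\theta^2B^2}]$. Integrating against $\theta^{-2}d\theta$ on $(0,\infty)$ yields $\E[Z^2/B]\le4\E B$, and the Cauchy--Schwarz inequality gives the claim.

\subsection{Proof of Theorem \ref{thm:main}}

We first factorize $I-P_r$ through $I-P_t$ in a square function norm. We then prove a lower bound for general additive functionals, which is used for both (i) and (ii).

\subsubsection{A factorization}

For $t>0$ and an integer $m\ge1$ put
\[
A=\frac1m\sum_{j=0}^{m-1}P_{jt},\qquad J_r=\frac1t\int_0^rP_s\,ds,\qquad H_{t,m}=A(I-J_t).
\]
Since $\|(I-P_r)u\|_\mu\le\nu_r(u)$ and $\|(I-P_t)A\|\le2/m$, every $v\in L^2(\mu)$ satisfies
\begin{equation}\label{eq:H}
\|H_{t,m}v\|_\mu\le\sup_{r\le t}\nu_r(Av),\qquad\nu_t(Av)\le\frac2{\sqrt m}\|v\|_\mu .
\end{equation}
In particular, $\|H_{t,m}\|\le2\kappa(t)/\sqrt m$ on $L^2(\mu)$.

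\begin{lem}\label{lem:fact}
Let $(P_r)$ act as a strongly continuous semigroup with norms at most $M$ on a Banach space, and suppose that $\|H_{t,m}\|\le1/2$ on this space. For $0\le r\le t$ there is an operator $B_{r,t}$, commuting with the semigroup, such that
\[
I-P_r=B_{r,t}(I-P_t),\qquad\|B_{r,t}\|\le2mM .
\]
If the space is $L^2(\mu)$, then also $\nu_r(u)\le2m\,\nu_t(u)$ for all $u$.
\end{lem}

\begin{proof}
We have $I-A=A'(I-P_t)$ with $A'=m^{-1}\sum_{0\le i<j<m}P_{it}$, and $J_t(I-P_r)=J_r(I-P_t)$. Since $I-H_{t,m}=(I-A)+AJ_t$, we can take
\[
B_{r,t}=(I-H_{t,m})^{-1}\big(A'(I-P_r)+AJ_r\big).
\]
The last factor is an integral of the semigroup against a measure of total variation at most $m$, which gives the norm bound. The final claim follows from the identity $\nu_r(u)^2=\|u\|_\mu^2-\|P_ru\|_\mu^2+\|(I-P_r)u\|_\mu^2$, because $\|P_ru\|_\mu\ge\|P_tu\|_\mu$.
\end{proof}

\begin{lem}\label{lem:an}
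On $L^2(\mu)$ we have $t\|LP_t\|\lesssim1$ for $0<t\le1$.
\end{lem}

\begin{proof}
For $u\in\dom(L)$ and $\omega\in\R$,
\begin{equation}\label{eq:eig}
\|P_ru-e^{i\omega r}u\|_\mu\le r\|(L-i\omega)u\|_\mu .
\end{equation}
Let $|\omega|\ge2\pi$ and $t=2\pi/|\omega|$. By \eqref{eq:H} and Lemma \ref{lem:fact}, $\|(I-P_{t/2})u\|_\mu\lesssim\|(I-P_t)u\|_\mu$. Using \eqref{eq:eig} with $r=t/2$ and $r=t$, we obtain $\|u\|_\mu\lesssim t\|(L-i\omega)u\|_\mu$. For $|\omega|<2\pi$ we simply use $\|(L-I-i\omega)u\|_\mu\ge\|u\|_\mu$. By the last remark in (A4), it follows that $|\omega|\|u\|_\mu\lesssim\|(L-I-i\omega)u\|_\mu$ for all $\omega$. Now apply (A4) to $L-I$.
\end{proof}

Fix $N\ge0$. Let $\X_p$ be the space of sequences $g=(g_0,\dots,g_N)$ in $L^p(\mu)$, and put
\[
g[r]=\big(g_k(X_{k+r})\big)_{k=0}^N,\qquad\tn g=\|g[0]\|_p .
\]
By stationarity, a common shift of all time arguments does not change joint laws. In particular, $\tn g=\|g[r]\|_p$ for all $r$. The semigroup acts on $\X_p$ componentwise. None of the constants below depends on $N$.

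\begin{lem}\label{lem:Xp}
Let $1<p<\infty$. There is $\vartheta=\vartheta(p)>0$ such that, as operators on $\X_p$,
\[
\|P_r\|\lesssim1\quad(r\ge0),\qquad\|P_{1/2}(I-P_\tau)\|\lesssim\tau^\vartheta\quad(\tau>0).
\]
For $0\le r\le t\le1$ and $t>0$, the factorization of Lemma \ref{lem:fact} holds on $\X_p$ with $\|B_{r,t}\|\lesssim1$, and $B_{r,t}$ acts in the same way on each component.
\end{lem}

\begin{proof}
The first bound follows from (A2), since $(P_rg)[0]=(\E[g_k(X_{k+r})\mid\F_k])_k$.

Next let $H$ be an integral of the semigroup against a signed measure of total variation at most $2$, and let $\eps$ be its norm on $L^2(\mu)$. Given a random vector $Y$, define $g$ by $g_k(X_k)=\E[Y_k\mid X_k]$. By the Markov property, this is obtained by conditioning first on $\F_k$ and then on $\sigma(X_r:r\ge k)$. By (A2), the map $Y\mapsto(Hg)[0]$ therefore has norm at most $C_q$ on $L^q(\P;\ell^2)$ for every $1<q<\infty$. For $q=2$ its norm is at most $\eps$. The Riesz--Thorin theorem, applied with $Y=g[0]$, shows that $\|H\|\le C_p\eps^\vartheta$ on $\X_p$.

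For $H=P_{1/2}(I-P_\tau)$ we have $\eps\le\tau\|LP_{1/2}\|\lesssim\tau$ by Lemma \ref{lem:an}. For $H=H_{t,m}$ we have $\eps\le2\kappa/\sqrt m$, so Lemma \ref{lem:fact} applies on $\X_p$ with some $m=m(p,\kappa)$. The last assertion follows from the Neumann series for $(I-H_{t,m})^{-1}$.
\end{proof}

\subsubsection{A lower bound for additive functionals}

The key lemma says that no prediction of $v(X_1)$ from $X_0$ is much better than $v(X_0)$. Its proof is nonlinear. From an observable whose increments are nearly predictable we build another one that nearly changes sign in one short step, which the factorization forbids.

\begin{lem}\label{lem:pred}
Let $1<p<\infty$, $v,g\in\X_p$ and $\sigma=\|v[1]-g[0]\|_p$. Then
\[
\|v[r]-v[0]\|_p+\|g[r]-g[0]\|_p\lesssim\sigma,\qquad0\le r\le1 .
\]
\end{lem}

\begin{proof}
We may assume that $v$ and $g$ are real.

\emph{Step 1.} Conditioning the $k$-th component on $\F_{k+t}$ and using (A2), we get $\|(P_{1-t}v)[t]-g[0]\|_p\lesssim\sigma$ for $0\le t\le1$. Take the difference for $t=1-s$ and $t=1-s-r$, and shift time. This gives
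\begin{equation}\label{eq:noise}
\|(P_sv)[r]-(P_{s+r}v)[0]\|_p\lesssim\sigma,\qquad r,s\ge0,\ r+s\le1 .
\end{equation}
Let $\tau\le1/4$ be the reciprocal of an integer, to be chosen later. Until then, no constant depends on $\tau$. Put $y=(P_\tau-I)v$ and $y'=(P_\tau-I)y$. By \eqref{eq:noise} with $r=1/2$ and $s\in\{0,\tau,2\tau\}$, and by Lemma \ref{lem:Xp},
\[
\tn{y'}=\|y'[1/2]\|_p\lesssim\sigma+\tn{P_{1/2}(P_\tau-I)y}\lesssim\sigma+\tau^\vartheta\tn y .
\]
By \eqref{eq:noise} with $r=\tau$ and $s\in\{0,\tau\}$, both $v[\tau]-v[0]-y[0]$ and $y[\tau]-y[0]-y'[0]$ have norm $\lesssim\sigma$. Hence
\begin{equation}\label{eq:ball}
\|v[\tau]-v[0]-y[0]\|_p+\|y[\tau]-y[0]\|_p\lesssim\sigma+\tau^\vartheta\tn y .
\end{equation}

\emph{Step 2.} The factorization $I-P_\tau=B_{\tau,2\tau}(I-P_\tau)(I+P_\tau)$ gives
\[
2I=\big(I+B_{\tau,2\tau}(I-P_\tau)\big)(I+P_\tau).
\]
By Lemma \ref{lem:Xp} and (A2), there is $C_0=C_0(p,\kappa)\ge1$ such that
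\begin{equation}\label{eq:flip}
\tn w\le C_0\|w[\tau]+w[0]\|_p,\qquad w\in\X_p .
\end{equation}

\emph{Step 3.} Let $\eps=(2\pi C_0)^{-1}$ and $q=1+\eps$. For $j\in\mathbb Z$, let $\chi_j$ be the tent function with $\chi_j(q^j)=q^j$ that vanishes outside $(q^{j-1},q^{j+1})$. Define $\Phi_0,\Phi_1:\R^2\to\mathbb C$ by
\[
\Phi_\ell(x,z)=\sum_{j\equiv\ell\ (\mathrm{mod}\ 2)}\chi_j(|z|)\exp(i\pi x/q^j).
\]
At each point at most one term of each sum is nonzero. Consequently $|\Phi_0(x,z)|+|\Phi_1(x,z)|=|z|$, and $\Phi_\ell$ is Lipschitz with constant at most $\pi+q/\eps$. If $\chi_j(|z|)\ne0$, then $||z|/q^j-1|\le\eps$. Therefore
\[
|\Phi_\ell(x+z,z)+\Phi_\ell(x,z)|\le\pi\eps|\Phi_\ell(x,z)| .
\]
Let $w=(\Phi_\ell(v_k,y_k))_k\in\X_p$. Compare $w[\tau]$ with $\Phi_\ell(v[0]+y[0],y[0])$. By \eqref{eq:flip} and \eqref{eq:ball},
\[
\tn w\le C_0\pi\eps\tn w+C\big(\sigma+\tau^\vartheta\tn y\big).
\]
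Here $C_0\pi\eps=1/2$. Summing over $\ell=0,1$ gives $\tn y\lesssim\sigma+\tau^\vartheta\tn y$. We now fix $\tau=\tau(p,\kappa)$ so small that $\tn y\lesssim\sigma$.

\emph{Step 4.} Since $I-P_1=\sum_{0\le j<1/\tau}P_{j\tau}(I-P_\tau)$, we have $\tn{(I-P_1)v}\lesssim\sigma$. The factorization gives $\tn{(I-P_r)v}\lesssim\sigma$ for $r\le1$. By \eqref{eq:noise} with $s=0$, we get $\|v[r]-v[0]\|_p\lesssim\sigma$. Taking $r=1$ shows that $\tn{v-g}\lesssim\sigma$, and the bound for $g$ follows.
\end{proof}

\begin{lem}\label{lem:add}
Let $1\le p<\infty$, let $F\in\X_p$ be real, and put $W=\sum_{k=0}^NF_k(X_k)$. Then
\[
\|F[r]-F[0]\|_p\lesssim\|W\|_p,\qquad0\le r\le1 .
\]
\end{lem}

\begin{proof}
\emph{The case $p>1$.} Define backwards $g_{N+1}=0$, $v_k=F_k+g_{k+1}$ and $g_k=P_1v_k$. Then $\E[W\mid\F_k]=\sum_{j<k}F_j(X_j)+v_k(X_k)$. This martingale starts at $v_0(X_0)$ and has differences $v_k(X_k)-g_k(X_{k-1})$, $1\le k\le N$. After a time shift by one, these are the components $1,\dots,N$ of $v[1]-g[0]$. The component $0$ has norm at most $2\|W\|_p$. Hence $\|v[1]-g[0]\|_p\lesssim\|W\|_p$ by (A1). Now apply Lemma \ref{lem:pred} and use $F_k=v_k-g_{k+1}$. By stationarity, the shift of the index does not increase the norm of the increments of $g$.

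\emph{The case $p=1$.} Define instead $g_{N+1}=1$, $v_k=e^{iF_k}g_{k+1}$ and $g_k=P_1v_k$. Put $\rho=\E|e^{iW}-1|^2$ and
\[
M_k=\E[e^{iW}\mid\F_k]=v_k(X_k)\prod_{j<k}e^{iF_j(X_j)} .
\]
Then $|M_k|=|g_{k+1}(X_k)|$ and $|M_k-M_{k-1}|=|v_k(X_k)-g_k(X_{k-1})|$. Also $\|v_0(X_1)-g_0(X_0)\|_2\le\|M_0-1\|_2$. Orthogonality of martingale differences gives $\|v[1]-g[0]\|_2^2\le\rho$.

Write $D_k=F_k(X_{k+r})-F_k(X_k)$. The product rule for $v_k=e^{iF_k}g_{k+1}$ yields
\[
|M_k|\,|e^{iD_k}-1|\le|v_k(X_{k+r})-v_k(X_k)|+|g_{k+1}(X_{k+r})-g_{k+1}(X_k)| .
\]
By Lemma \ref{lem:pred} with exponent $2$, we get $\E\sum_k|M_k|^2|e^{iD_k}-1|^2\lesssim\rho$. By Doob's inequality, $\min_k|M_k|\ge1/2$ outside an event of probability at most $4\rho$. Applying this to $\omega F$ in place of $F$, we conclude that
\[
\E\min\Big(1,\sum_k|e^{i\omega D_k}-1|^2\Big)\lesssim\E|e^{i\omega W}-1|^2,\qquad\omega>0 .
\]
Integrate against $\omega^{-2}d\omega$. The right side gives $\pi\E|W|$. Let $|D|$ be the Euclidean length of $D$. For $\omega\le1/|D|$ the minimum on the left is at least $\omega^2|D|^2/4$, so the left side gives at least $\E|D|/4$.
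\end{proof}

A first consequence is that the grid increments control the increments inside the steps:
\begin{equation}\label{eq:inside}
\big\|\big(f(X_{k+r})-f(X_k)\big)_{k=0}^{n-1}\big\|_p\lesssim\|S_n(f)\|_p,\qquad0\le r\le1,\ 1\le p<\infty .
\end{equation}
To see this, put $d_k=f(X_{k+1})-f(X_k)$. Let $\xi_0,\dots,\xi_{n-1}$ be independent random signs, independent of $X$, and let $\xi_{-1}=\xi_n=0$. For fixed signs apply Lemma \ref{lem:add} with $F_k=(\xi_{k-1}-\xi_k)f$, so that $W=\sum_k\xi_kd_k$. Then average over the signs. On the left use convexity of the norm and the fact that $|\xi_{k-1}-\xi_k|$ has mean one. On the right use Khintchine's inequality.

\subsubsection{The upper bound (i)}

By \eqref{eq:RV} and \eqref{eq:inside}, it suffices to show $\|Z_h\|_p\lesssim\|a\|_p$ uniformly in $h$. For $p=1$ this follows from Lemma \ref{lem:exp}, applied to $\theta f$, and \eqref{eq:mix} with $B^2=cQ_h$.

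For $p>1$ we use a martingale--coboundary decomposition as in \citet{GL}. Regard functions as constant sequences in $\X_p$, with $N=n-1$. Let $v=(P_h-I)f$ and $u=B_{1-h,1}v$. By (A2) and Lemma \ref{lem:Xp}, $\tn u\lesssim\tn v\lesssim\|a\|_p$. Moreover,
\[
\E[a_k-b_k\mid\F_k]=(I-P_{1-h})v(X_k)=(I-P_1)u(X_k).
\]
Hence the variables $a_k-b_k+u(X_{k+1})-u(X_k)$ are martingale differences, with sum $Z_h+u(X_n)-u(X_0)$. By (A1), $\|Z_h\|_p\lesssim\|a\|_p+\|b\|_p+\tn u\lesssim\|a\|_p$.

\subsubsection{The lower bound (ii) and the Riemann sum (iii)}

Let $E=\Gamma_n(f)-\sum_kw_kf(X_k)$, and let $E'$ be the same functional of the process $(X_{r+1/2})_{r\ge0}$. With $\beta_k=\int_0^{1/2}(f(X_{k+r})-f(X_k))\,dr$, we have $E'-E=W+\beta_n-\beta_0$, where
\[
W=\sum_{k=0}^nw_k\big(f(X_k)-f(X_{k+1/2})\big)+\tfrac12\big(f(X_n)-f(X_0)\big).
\]
By stationarity and \eqref{eq:inside} with $n=1$, we get $\|W\|_p\lesssim\|E\|_p+\|d_0\|_p$.

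Apply Lemma \ref{lem:add} to $W$ on the grid of mesh $1/2$, which is allowed because $\kappa(1/2)\le\kappa$. Keeping only the components at the times $k+1/2$, we obtain
\[
\big\|\big(w_k(f(X_{k+1})-f(X_{k+1/2}))\big)_{k=0}^n\big\|_p\lesssim\|W\|_p .
\]
The same bound holds after shifting time by $-1/2$. Adding the two gives $\|(w_kd_k)_{k=0}^n\|_p\lesssim\|W\|_p$.

Put $w_k=0$ for $k\notin\{0,\dots,n\}$. By stationarity, for every integer $j$,
\[
\|(|w_{k+j}|d_k)_{k=0}^{n-1}\|_p\le\|(w_kd_k)_{k=0}^n\|_p .
\]
For each $0\le k<n$, the average of $|w_{k+j}|$ over $-n<j\le n$ equals $\sum_i|w_i|/(2n)\ge1/2$. By convexity,
\[
\|S_n(f)\|_p\lesssim\|E\|_p+\|d_0\|_p .
\]
Comparing $\ell^2$- and $\ell^p$-norms gives $\|d_0\|_p\le n^{-1/\max(2,p)}\|S_n(f)\|_p$. This proves (ii) for all $n\ge n_0$, where $n_0=n_0(p,\kappa)$.

For arbitrary $n$, add the translates of the rule by $0,n,\dots,(n_0-1)n$. The result is a rule on $[0,n_0n]$ whose weights sum to $n_0n$ and whose error has norm at most $n_0\|E\|_p$. Since $S_n(f)\le S_{n_0n}(f)$ for unit step size, (ii) follows in general.

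The upper bound in (iii) follows from (i) and \eqref{eq:est}. Let now $E$ be the error of the Riemann sum. Then $\|S_n(f)\|_p\lesssim\|E\|_p$ by (ii), and $\frac12\|f(X_n)-f(X_0)\|_p\le\|E\|_p+\|R\|_p\lesssim\|E\|_p$ by (i). \qed

\subsection{Proof of Corollary \ref{cor:rev}}

As $\kappa=1$, the first claim follows once we show $\|f(X_n)-f(X_0)\|_p\lesssim\|S_n(f)\|_p$. For $p>1$ we use the forward--backward decomposition of \citet{LZ}, in the discrete form of \citet{NPSS}. Let $y=(P_1-I)f$. The variables $d_k-y(X_k)$ are martingale differences, and by reversibility the variables $-d_k-y(X_{k+1})$ are reverse martingale differences. The difference of their sums over $0\le k<n$ is $2(f(X_n)-f(X_0))+y(X_n)-y(X_0)$. Since $\|(y(X_k))_{k<n}\|_p\lesssim\|S_n(f)\|_p$ by (A2), the claim follows from (A1).

For $p=1$, exchangeability of $(X_0,X_1)$ gives, for $u\ge0$,
\[
\E\big[u(X_0)u(X_1)e^{\theta d_0-\theta^2d_0^2/2}\big]=\E\big[u(X_0)u(X_1)\cosh(\theta d_0)e^{-\theta^2d_0^2/2}\big]\le\|u\|_\mu^2 .
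\]
As in Lemma \ref{lem:exp}, (A3) now yields the hypothesis of \eqref{eq:mix} with $Z=f(X_n)-f(X_0)$ and $B=S_n(f)/\sqrt2$.

For the constants at $p=2$, the spectral theorem reduces the problem to the covariance function $e^{-x|r|}$, $x>0$. Put $q=e^{-x}$ and $m=(1-q)/x$, so that $\|S_n(f)\|_2^2=2n(1-q)$. The one-step errors of the Riemann sum have second moment
\[
\Psi=1+2q/x-2(1-q)/x^2 .
\]
Their mixed moment at lag $j\ge1$ is $-q^{j-1}(1-m)(m-q)\le0$; this sign was observed by \citet{AC}. Hence the mean squared error divided by $n$ decreases from $\Psi$ at $n=1$ to
\[
\Psi_\infty=\Psi-\frac{2(1-m)(m-q)}{1-q}=\coth\frac x2-\frac2x=\sum_{k\ge1}\frac{4x}{x^2+4\pi^2k^2}.
\]
The inequality $\Psi\le1-q$ is equivalent to $1+x+x^2/2\le e^x$. For $x\ge3$ we have $\Psi_\infty\ge1/3$. For $x\le3$ the series gives
\[
\Psi_\infty\ge\frac{x/6}{1+x^2/(4\pi^2)}\ge\frac{x/6}{1+x/2}\ge\frac{1-q}6 .
\]
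This proves both bounds. For the Ornstein--Uhlenbeck process and linear $f$, the upper constant is approached as $x\to\infty$ with $n=1$. The lower one is approached as $n\to\infty$ and then $x\to0$. \qed

\subsection{Proof of Theorem \ref{thm:iff}}\label{ss:iff}

(i) After rescaling, Lemma \ref{lem:an} bounds $\sup_{t\le\Delta}t\|LP_t\|$ in terms of $\kappa(\Delta)$ alone. Conversely, let $t\|LP_t\|\le K$ for $t\le t_0$. If $mt\le t_0$, then $\|P_{jt}(I-P_r)\|\le K/j$ for $r\le t$ and $1\le j<m$. Thus $\|H_{t,m}\|\le(2+K+K\log m)/m$, which is at most $1/2$ for some $m=m(K)$. By Lemma \ref{lem:fact}, $\kappa(t_0/m)\le2m$. Both equivalences follow.

(ii) Sufficiency is Theorem \ref{thm:main}. For necessity take $n=1$ and $T=t\le\Delta$, and put $\bar f_r=t^{-1}\int_r^{r+t}f(X_s)\,ds$. The assumed bound and stationarity give $\|\bar f_r-f(X_r)\|_p\le(C+1)\|f(X_t)-f(X_0)\|_p$. Also $\bar f_r-\bar f_0=t^{-1}\int_0^r(f(X_{s+t})-f(X_s))\,ds$. Hence
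\[
\|f(X_r)-f(X_0)\|_p\le(2C+3)\|f(X_t)-f(X_0)\|_p,\qquad r\le t\le\Delta .
\]
Apply this to $f=\operatorname{sgn}(u)|u|^{2/p}$, where $u$ is real and $\|u\|_\mu\le1$. By (A5) there is $\delta=\delta(C,p)>0$ such that $\nu_t(u)\le\delta$ implies $\nu_r(u)\le1/2$ for all $r\le t$. By \eqref{eq:H}, $\|H_{t,m}\|\le1/2$ for $m\ge4/\delta^2$ and all $t\le\Delta$. Lemma \ref{lem:fact} gives $\kappa(\Delta)\le2m$.

(iii) \emph{Sufficiency.} By (i) and Theorem \ref{thm:main}(iii), the error is at most $C\Dn(\sqrt n\,\nu_{\Dn}(f)+\nu_T(f))$. So it is enough to prove
\begin{equation}\label{eq:nus}
\nu_t(f)\le C\,t^{s/2}\|f\|_{\D^s},\qquad t>0 .
\end{equation}
Let $f_0=\I(t|L|>1)f$ and $f_j=\I(2^{-j}<t|L|\le2^{1-j})f$ for $j\ge1$. The remainder $f-\sum_jf_j$ lies in $\ker L$ and does not contribute to $\nu_t$. We have $\|f_j\|_\mu\le(2^jt)^{s/2}\|f\|_{\D^s}$. We also have $\nu_t(f_j)^2\le4\cdot2^{-j}\|f_j\|_\mu^2$; this is trivial for $j=0$ and follows from $\nu_t(u)^2\le2t\|Lu\|_\mu\|u\|_\mu$ for $j\ge1$. Summing over $j$ proves \eqref{eq:nus} for $s<1$.

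For $s=1$ let $g=f-f_0\in\dom(L)$ and $\nu_*=\sup_{r\le t}\nu_r(g)$. For $r\le t$,
\[
\nu_r(g)^2=2r\langle-Lg,g\rangle_\mu+2\int_0^r\E\big[Lg(X_{r'})\,(g(X_{r'})-g(X_0))\big]dr' .
\]
Since $\|Lg\|_\mu\le t^{-1/2}\|f\|_{\D^1}$, we get $\nu_*^2\le2C't\|f\|_{\D^1}^2+2\sqrt t\,\|f\|_{\D^1}\nu_*$. Together with the bound for $f_0$, this gives \eqref{eq:nus}.

\emph{Necessity.} Assume \eqref{eq:AC} for some $0\le s\le1$. It extends to complex $f$ by taking real and imaginary parts. Let $\omega\ne0$, and let $f\in\dom(L)$ satisfy $\|f\|_\mu=1$ and $\|(L-i\omega)f\|_\mu=\eps|\omega|$ with $\eps\le1$. Then $\|f\|_{\D^s}\le\|Lf\|_\mu^{s/2}\le(2|\omega|)^{s/2}$.

Choose $\Dn=2\pi/|\omega|$. The conditional expectation of the error given $X_0$ is the function $\int_0^TP_rf\,dr-\Dn\sum_{k<n}P_{k\Dn}f$. By \eqref{eq:eig}, it differs from $-Tf$ by at most $4\pi n\eps T$ in norm. Thus \eqref{eq:AC} implies
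\[
1-4\pi n\eps\le C(4\pi)^{s/2}n^{-1/2}.
\]
Fix $n$ so that the right side is at most $1/2$. Then $\eps\ge1/(8\pi n)$, and the semigroup is bounded analytic by (A4).

Finally let $s=1$. Theorem \ref{thm:main}(iii) with $n=1$ and \eqref{eq:AC} give $\nu_t(f)^2\le C''t\|f\|_{\D^1}^2$. For $f\in\dom(L)$ we have $\nu_t(f)^2/t\to2\langle-Lf,f\rangle_\mu$ as $t\to0$, which yields the additional condition. \qed

\subsection{Proof of Corollary \ref{cor:start}}\label{ss:start}

Let $\|f\|_\infty\le1$. The first step and the boundary term in \eqref{eq:est} contribute at most $3\Dn$. For $t_j=2^j\Dn<T$, let $R_j$ be the error of the trapezoidal rule on $[t_j,\min(2t_j,T)]$. Under the stationary law, Theorem \ref{thm:exp} gives $\|R_j\|_q\le C\kappa\sqrt{q\,t_j\Dn}$ for all $q\ge1$. Take $q=p+a\log(eT/t_j)$. By the Markov property at time $t_j$ and the Cauchy--Schwarz inequality,
\[
\|R_j\|_{L^p(\P_\eta)}\le\|R_j\|_{L^q(\P_\eta)}\le\|\rho_{t_j}\|_\mu^{1/q}\|R_j\|_{2q}\le e\|R_j\|_{2q}.
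\]
The claim follows because $\sum_j\big(t_j(p+a\log(eT/t_j))\big)^{1/2}\le C\sqrt{(p+a)T}$. \qed

\section*{Appendix. Classical inequalities used in the proofs}

\begin{enumerate}
\item[(A1)] \emph{Burkholder's inequality} (\citealp{Burk}). For $1<p<\infty$ and a finite martingale difference sequence $D=(D_k)$, the norms $\|\sum_kD_k\|_p$ and $\|D\|_p$ are comparable, with constants depending only on $p$.

\item[(A2)] \emph{Stein's inequality} (\citealp[Chapter IV]{Stein}). For $1<p<\infty$, a finite monotone sequence of $\sigma$-fields $\mathcal G_k$ and arbitrary random variables $Y_k$, we have $\|(\E[Y_k\mid\mathcal G_k])_k\|_p\le C_p\|(Y_k)_k\|_p$.

\item[(A3)] \emph{Berger's power inequality} (\citealp{Pearcy}). If a bounded operator $K$ on a complex Hilbert space satisfies $|\langle Ku,u\rangle|\le\|u\|^2$ for all $u$, then so does $K^n$ for every $n\ge1$.

\item[(A4)] \emph{Resolvent criterion} (\citealp[Theorem II.4.6]{EN}). Let $G$ generate a contraction semigroup on a complex Hilbert space, and suppose that $|\omega|\|u\|\le M\|(G-i\omega)u\|$ for all $\omega\in\R$ and $u\in\dom(G)$. Then $\sup_{t>0}t\|Ge^{tG}\|$ is finite, and the contour integral for $Ge^{tG}$ bounds it in terms of $M$ alone. The cited theorem assumes $\|(z-G)^{-1}\|\le M/|\operatorname{Im}z|$ for $\operatorname{Re}z>0$. This follows because dissipativity gives $\|(G-\alpha-i\omega)u\|\ge\|(G-i\omega)u\|$ for $\alpha\ge0$.

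\item[(A5)] \emph{The Mazur map} (\citealp[Chapter 9]{BL}). For $1\le p<\infty$, the map $Y\mapsto\operatorname{sgn}(Y)|Y|^{2/p}$ is a bijection between the unit balls of real $L^2(\P)$ and $L^p(\P)$, and it is uniformly continuous in both directions.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem[Altmeyer(2021)]{A21}
Altmeyer, R. (2021). Approximation of occupation time functionals. \emph{Bernoulli} 27. arXiv:1706.03418.

\bibitem[Altmeyer(2023)]{A23}
Altmeyer, R. (2023). Central limit theorems for discretized occupation time functionals. \emph{Stochastic Process. Appl.} 156. arXiv:1909.00474.

\bibitem[Altmeyer and Chorowski(2018)]{AC}
Altmeyer, R. and Chorowski, J. (2018). Estimation error for occupation time functionals of stationary Markov processes. \emph{Stochastic Process. Appl.} 128, 1830--1848. Statements are quoted from arXiv:1610.05225 (October 2016).

\bibitem[Altmeyer and Le Gu\'evel(2022)]{ALG}
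Altmeyer, R. and Le Gu\'evel, R. (2022). Optimal $L^2$-approximation of occupation and local times for symmetric stable processes. \emph{Electron. J. Stat.} 16. arXiv:2108.11632.

\bibitem[Benyamini and Lindenstrauss(2000)]{BL}
Benyamini, Y. and Lindenstrauss, J. (2000). \emph{Geometric Nonlinear Functional Analysis}, Vol.~1. American Mathematical Society.

\bibitem[Borell(1985)]{Borell}
Borell, C. (1985). Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z. Wahrsch. Verw. Gebiete} 70, 1--13.

\bibitem[Burkholder(1973)]{Burk}
Burkholder, D. L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 19--42.

\bibitem[Butkovsky et~al.(2021)]{BDG}
Butkovsky, O., Dareiotis, K. and Gerencs\'er, M. (2021). Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181. arXiv:1909.07961.

\bibitem[Dareiotis et~al.(2023)]{DGL}
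Dareiotis, K., Gerencs\'er, M. and L\^e, K. (2023). Quantifying a convergence theorem of Gy\"ongy and Krylov. \emph{Ann. Appl. Probab.} 33. arXiv:2101.12185.

\bibitem[de~la Pe\~na et~al.(2004)]{PKL}
de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \emph{Ann. Probab.} 32, 1902--1933.

\bibitem[Engel and Nagel(2000)]{EN}
Engel, K.-J. and Nagel, R. (2000). \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer.

\bibitem[Fackler(2012)]{Fackler}
Fackler, S. (2012). Regularity of semigroups via the asymptotic behaviour at zero. arXiv:1203.5498.

\bibitem[Fan et~al.(2018)]{FJS}
Fan, J., Jiang, B. and Sun, Q. (2018). Hoeffding's lemma for Markov chains and its applications to statistical learning. arXiv:1802.00211.

\bibitem[Ganychenko et~al.(2015)]{GKK}
Ganychenko, I., Knopova, V. and Kulik, A. (2015). Accuracy of discrete approximation for integral functionals of Markov processes. \emph{Mod. Stoch. Theory Appl.} 2, 401--420.

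\bibitem[Gordin and Lif\v{s}ic(1978)]{GL}
Gordin, M. I. and Lif\v{s}ic, B. A. (1978). The central limit theorem for stationary Markov processes. \emph{Soviet Math. Dokl.} 19, 392--394.

\bibitem[Huang and Li(2024)]{HL}
Huang, D. and Li, X. (2024). Bernstein-type inequalities for Markov chains and Markov processes: a simple and robust proof. arXiv:2408.04930.

\bibitem[Kato(1970)]{Kato}
Kato, T. (1970). A characterization of holomorphic semigroups. \emph{Proc. Amer. Math. Soc.} 25, 495--498.

\bibitem[Kohatsu-Higa et~al.(2014)]{KMN}
Kohatsu-Higa, A., Makhlouf, A. and Ngo, H.-L. (2014). Approximations of non-smooth integral type functionals of one dimensional diffusion processes. \emph{Stochastic Process. Appl.} 124, 1881--1909.

\bibitem[Lyons and Zheng(1988)]{LZ}
Lyons, T. J. and Zheng, W. A. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 249--271.

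\bibitem[Naor et~al.(2006)]{NPSS}
Naor, A., Peres, Y., Schramm, O. and Sheffield, S. (2006). Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.} 134, 165--197.

\bibitem[Ngo and Ogawa(2011)]{NO}
Ngo, H.-L. and Ogawa, S. (2011). On the discrete approximation of occupation time of diffusion processes. \emph{Electron. J. Stat.} 5, 1374--1393.

\bibitem[Pearcy(1966)]{Pearcy}
Pearcy, C. (1966). An elementary proof of the power inequality for the numerical radius. \emph{Michigan Math. J.} 13, 289--291.

\bibitem[Stein(1970)]{Stein}
Stein, E. M. (1970). \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press.

\end{thebibliography}

\end{document}
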